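\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\bbc}{{\mathbb C}}
\newcommand{\bbp}{{\mathbb P}}
\newcommand{\bbq}{{\mathbb Q}}
\newcommand{\bbz}{{\mathbb Z}}
\newcommand{\calm}{{\mathcal M}}
\newcommand{\gre}{\epsilon}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Sasaki-Einstein rational homology spheres of every order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In this paper we determine, in every odd dimension greater than $5$, the possible orders of the middle homology of a highly connected Sasaki-Einstein rational homology sphere. The only restriction is the one imposed by topology.

Boyer and Galicki \cite{BG06} found Sasaki-Einstein metrics on infinitely many simply connected rational homology spheres in each odd dimension greater than $3$. In dimension $5$ they realized the order $k^2$ for all $k>2$ not divisible by $6$. In higher dimensions their infinite series give only orders $k^b$ with $b$ large, namely $b=21$ in dimension $7$ and $b=204$ in dimension $9$. Dimension $5$ has since been settled by Park and Won \cite{PW21}, completing work of Koll\'ar \cite{Kol05}. In particular, the Smale manifold $M^5_k$ with $H_2=(\bbz/k)^2$ is Sasaki-Einstein exactly when $30\nmid k$.

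Less is known above dimension $5$. Liu, Sano and Tasin \cite{LST} treated all homotopy spheres that bound parallelizable manifolds, by determining the K-polystable Brieskorn-Pham singularities. Their criterion also yields some cases of Theorem \ref{thm1} below, for instance odd $k\geq5$ in dimension $7$, with exponents $(2,2,k-1,k,k+1)$. Jeong, Kim, Park and Won \cite{JKPW} decided, up to homeomorphism, which connected sums of $S^3\times S^4$ are Sasaki-Einstein. Further rational homology spheres come from lists of Fano $3$-folds \cite{BGN02,CL22} and, in dimensions $4j-1$, from cycle polynomials of index one \cite{CL26}.

For odd $n$, let $M_k^{2n-1}$ be the boundary of the handlebody with two $n$-handles whose cores give spheres with trivial normal bundles and intersection number $k$. It is $(n-2)$-connected with $H_{n-1}=(\bbz/k)^2$, and for $n=3$ it is Smale's manifold. We prove two theorems.

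\begin{thm}\label{thm1}
Let $n\geq4$ and $k\geq2$.
\begin{enumerate}
\item If $n$ is even, there is an $(n-2)$-connected Sasaki-Einstein $(2n-1)$-manifold with $H_{n-1}=\bbz/k$.
\item If $n$ is odd, a manifold homeomorphic to $M_k^{2n-1}$ carries Sasaki-Einstein metrics depending on two real parameters.
\end{enumerate}
Consequently, a positive integer is the order of $H_{n-1}$ of an $(n-2)$-connected Sasaki-Einstein rational homology $(2n-1)$-sphere if and only if $n$ is even or the integer is a square.
\end{thm}

Thus the exception $30\mid k$ is peculiar to dimension $5$. The second theorem deals with higher rank, and prescribes the manifold as well as its homology.

\begin{thm}\label{thm2}
For each $r\geq1$ there is a constant $c(r)$ with the following property. Let $n\geq4$ and $k\geq2$ satisfy $\max(n,k)\geq c(r)$, and let $r$ be even if $n$ is odd.
\begin{enumerate}
\item Some $(n-2)$-connected $(2n-1)$-manifold with $H_{n-1}=(\bbz/k)^r$ carries Sasaki-Einstein metrics, depending on at least $r-2$ real parameters. For odd $n$ it is homeomorphic to the connected sum of $r/2$ copies of $M_k^{2n-1}$.
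\item If $k$ is odd or $r=1$, then every closed $(n-2)$-connected $(2n-1)$-manifold with $H_{n-1}=(\bbz/k)^r$ that bounds a parallelizable manifold is homeomorphic to a Sasaki-Einstein manifold.
\end{enumerate}
\end{thm}

For each $r$ this leaves only finitely many pairs $(n,k)$, counting all dimensions together. In particular, among the highly connected rational homology spheres of dimension at least $7$ that have cyclic homology and bound parallelizable manifolds, all but finitely many homeomorphism types are Sasaki-Einstein. Also, the number of parameters on nontrivial rational homology spheres, shown in \cite{BG06} to grow exponentially with the dimension, is unbounded in each fixed dimension $2n-1\geq7$.

We do not decide which finite abelian groups occur in general, we do not compute $c(r)$, and we do not control the smooth structure beyond a homotopy sphere summand.

\section{Branched Covers and Thom-Sebastiani Sums}

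All polynomials are weighted homogeneous with an isolated critical point at the origin. The weights $q_i$ are normalized so that the degree is $1$. We put $|G|=\sum q_i$ and $\gre(G)=\min q_i$. In a sum of named polynomials the variables are understood to be disjoint.

Let $\calm_G$ be the Milnor lattice, $h_G$ the monodromy, and $N(G)$ the order of $h_G$. This order divides the common denominator of the weights. Set
$$\nu(G)=\operatorname{rank}\ker(1-h_G),\qquad H(G)=\operatorname{coker}(1-h_G).$$
If $G$ has $n+1\geq4$ variables, its link $L_G$ is an $(n-2)$-connected $(2n-1)$-manifold with $H_{n-1}(L_G,\bbz)=H(G)$. It bounds the Milnor fibre, which is parallelizable \cite{Mil68}.

The Seifert form $\theta_G$ is unimodular and $h_G$-invariant. In $m$ variables the intersection form is $\lambda_G=\pm(\theta_G+(-1)^{m-1}\theta_G^t)$, with radical $\ker(1-h_G)$ and cokernel $H(G)$. The lattice, monodromy and, up to sign, Seifert form of a sum are tensor products \cite{Sak74}. Hence, if $N(G)$ and $N(G')$ are coprime, the invariant sublattice of $G+G'$ is the tensor product of those of $G$ and $G'$, and $\nu(G+G')=\nu(G)\nu(G')$.

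The next lemma refines the computation of the homology of the branched covers $z^k+P$ that is used in \cite{BG06}.

\begin{lem}\label{torlem}
Suppose that $H(T)=\bbz/k$ and that $N(T)$ and $N(P)$ are coprime. Then $H(T+P)=(\bbz/k)^{\nu(P)}$. For a prime $p\mid k$, the form $\theta_P$ is unimodular on $V=\ker(1-h_P)\otimes\bbz_p$, and over $\bbz_p$ the form $\lambda_{T+P}$ is the orthogonal sum of $\pm\lambda_T\otimes\theta_P|_V$ and a unimodular form.
\end{lem}

\begin{proof}
For a root of unity $\zeta$, the number $1-\zeta$ is a $p$-adic unit unless the order of $\zeta$ is $1$ or a power of $p$. The eigenvalues of $h_{T+P}$ are products $\zeta\zeta'$ of eigenvalues of $h_T$ and $h_P$. The two factors have coprime orders, and $\zeta\neq1$. So if $p\nmid N(T)$, neither $H(T)$ nor $H(T+P)$ has $p$-torsion.

If $p\mid N(T)$, then $p\nmid N(P)$, and averaging over $h_P$ gives a $\theta_P$-orthogonal splitting $\calm_P\otimes\bbz_p=V\oplus W$. On $\calm_T\otimes W$ we have $\zeta'\neq1$, so $1-h_{T+P}$ is invertible there. On $\calm_T\otimes V$ the monodromy is $h_T\otimes1$. Finally, $\theta_P|_V$ is symmetric or skew according as $P$ has an even or odd number of variables, which gives the stated intersection form.
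\end{proof}

A highly connected $(2n-1)$-manifold that bounds a parallelizable manifold bounds an $(n-1)$-connected one, by surgery. For $n\geq4$, Wall \cite{Wal62a} classified these handlebodies by their intersection form $\lambda$, together with a quadratic refinement $\mu$ with values in $\bbz/2$ when $n$ is odd. (For $n=7$, $\mu$ can be ignored.) Adding a unimodular summand changes the boundary by a homotopy sphere, so it preserves the homeomorphism type.

\begin{lem}\label{homeolem}
Consider $(n-2)$-connected rational homology $(2n-1)$-spheres, $n\geq4$, that bound parallelizable manifolds.
\begin{enumerate}
\item For even $n$, the discriminant quadratic form of $\lambda$ determines the homeomorphism type.
\item Let $n$ be odd and $H_{n-1}=(\bbz/k)^r$. Suppose that $k$ is odd, or that the manifold is a link $L_{T+P}$ as in Lemma \ref{torlem} where $P$ has an odd number of variables. Then it is homeomorphic to the connected sum of $r/2$ copies of $M_k^{2n-1}$.
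\end{enumerate}
\end{lem}

\begin{proof}
(1) Even lattices with isomorphic discriminant forms become isomorphic after adding even unimodular lattices \cite[Theorem 1.3.1]{Nik}.

(2) The skew form $\lambda$ is the sum of a unimodular form and $r/2$ planes $\langle e,f\rangle$ with $\lambda(e,f)=k$. It suffices to arrange $\mu(e)=\mu(f)=0$.

For odd $k$, add a unimodular plane $\langle x,y\rangle$ with $\lambda(x,y)=\mu(x)=1$. Replacing $e,y$ by $e+kx,\,y-f$ preserves $\lambda$ and changes $\mu(e)$. The same can be done for $f$.

For even $k$, the planes lie in the radical of $\lambda$ modulo $2$, on which $\mu$ is additive. By Lemma \ref{torlem} this radical is spanned by tensors $t\otimes v$ with $v\in V$. We have $\mu(x)\equiv\theta(x,x)$ \cite{Lev66}, and $\theta_P(v,v)=0$ because $\theta_P|_V$ is skew. So $\mu$ vanishes on the radical.
\end{proof}

Write $q_i=v_i/u_i$ in lowest terms, and let $\Lambda_u$ be the divisor of $t^u-1$. By Milnor and Orlik \cite{MO70}, the divisor of the characteristic polynomial of $h_G$ is
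$$\dv G=\prod_i(\Lambda_{u_i}/v_i-1),\qquad\text{where }\Lambda_u\Lambda_{u'}=\gcd(u,u')\Lambda_{\operatorname{lcm}(u,u')}.$$
For a chain $G_i=x_1^{a_1}+x_1x_2^{a_2}+\cdots+x_{i-1}x_i^{a_i}$ we have $q_{i-1}=1-a_iq_i$, so $u_{i-1}\mid u_i$. The Milnor number of $G_{i-1}$ is $a_1\cdots a_iq_i$. Therefore
\begin{equation}\label{chain}
\dv G_i=\frac{a_1\cdots a_i}{u_i}\Lambda_{u_i}-\dv G_{i-1},\qquad \dv G_0=1.
\end{equation}

We use three kinds of building block.

\begin{exmp}[Chains]\label{Cex}
For $b\geq2$ and even $\ell\geq0$, let $C_b^\ell$ be the chain of length $\ell$ with all exponents equal to $b$. Then $q_i=(1-(-b)^{-i})/(b+1)$ and $u_i=b^i$. So $N(C_b^\ell)$ divides $b^\ell$, and $\nu(C_b^\ell)=1$ by \eqref{chain}. Moreover,
$$|C_b^\ell|=\frac{\ell}{b+1}+\frac{1-b^{-\ell}}{(b+1)^2},\qquad \frac1{\gre(C_b^\ell)}=b+1+\frac1{b-1}\quad(\ell>0).$$
\end{exmp}

\begin{exmp}[Curves of genus one]\label{Eex}
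For $a\geq5$ with $a\equiv2\pmod3$, let
$$E_a=x^ay+y^aw+w^{a-3}x,\qquad D=a^3-3a^2+1.$$
The weights are $(a-2)^2/D$, $(a^2-4a+1)/D$ and $(a^2-a+1)/D$. The numerators are divisible by $3$, and the first two differ by $3$. The three weights have the same reduced denominator, which is therefore $D/3$. Since the Milnor number is $D-1$, we get $\dv E_a=3\Lambda_{D/3}-1$ and $\nu(E_a)=2$.

Modulo $a-1$, $a$ and $a+1$, the number $D$ is $-1$, $1$ and $-3$ respectively, and $D\equiv-3\pmod9$. So $N(E_a)=D/3$ is prime to $(a-1)a(a+1)$. Finally,
$$\frac3a<|E_a|=\frac{3(a-1)(a-2)}{D}<\frac3a+\frac6D,\qquad \frac1{\gre(E_a)}=a+1+\rho_a,$$
where $\rho_a=3a/(a^2-4a+1)$.
\end{exmp}

\begin{exmp}[Cyclic homology]\label{Tex}
For $k\geq2$, $k\neq4$, define $T_k$, the number $\delta_k=1-|T_k|$, and an integer $\kappa_k$ by the table.
\[\begin{array}{|c|l|l|l|}\hline
k&T_k&\delta_k&\kappa_k\\\hline\hline
2&y^2+x^5+xz^5&7/50&10\\\hline
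3&y^2+x^8+z^3&1/24&12\\\hline
\text{odd},\ \geq5&y^2+x^4+z^k&1/4-1/k&2k\\\hline
6&y^2+x^6+xz^3&1/18&12\\\hline
8&y^2+x^8+xz^4&5/32&10\\\hline
\text{even},\ \geq10&y^2+x^k+xz^{k/2}&1/2-3/k+2/k^2&k\\\hline
\end{array}\]
In each case $0<\delta_k<1/2$, $\kappa_k\geq10$ and $\gre(T_k)\geq1/\kappa_k$, and every prime factor of $N(T_k)$ divides $\kappa_k$.

We claim that $H(T_k)=\bbz/k$. In the first three rows this follows from Lemma \ref{torlem}, because $H(z^k)=\bbz/k$ and $\nu(C_5^2)=\nu(y^2+x^8)=\nu(y^2+x^4)=1$. For even $k\geq6$, formula \eqref{chain} gives the characteristic polynomial
$$\Delta(t)=(t+1)(t^{k^2/2}-1)/(t^k-1),$$
which has simple roots. Orlik's conjecture holds for sums of chains \cite[Theorem 1.3]{HM22}, and for simple roots it says that the Milnor lattice is $\bbz[t]/(\Delta)$. So $H(T_k)=\bbz/\Delta(1)=\bbz/k$.

For every $k\geq2$ we also use $y_1^2+y_2^2+z^k$. It has the same monodromy as $z^k$, so $N=k$ and $H=\bbz/k$.
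\end{exmp}

\section{Sasaki-Einstein Links and Log Fano Quotients}

Let $F$ be a polynomial in $n+1$ variables with $|F|>1$. The quotient of $\{F=0\}\setminus\{0\}$ by $\bbc^*$, with its branch divisor, is a log Fano pair. If this pair is K-polystable, then $L_F$ has a Sasaki-Einstein metric whose Reeb field generates the weighted circle action; see \cite{CS19} and \cite[\S2.3]{LST}. K-polystability is invariant under finite crepant Galois covers \cite[Theorem 1.2]{LZ22}, \cite[Corollary 4.13]{Zhu21}.

The reduction to a Galois quotient follows \cite{LST}. Condition (B) below is close to the estimate of Sano and Tasin \cite{ST24}. Singularities containing two squares were used in \cite{CS19,LST}; condition (A) allows the remaining summand to be arbitrary.

\begin{prop}\label{KEprop}
The link $L_F$ has a Sasaki-Einstein metric in each of the following cases.
\begin{enumerate}
\item[(A)] $F=y_1^2+y_2^2+G$, where $G$ has $n-1$ variables and $|G|\bigl(1+1/\gre(G)\bigr)<n$.
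\item[(B)] $F=y^c+G$, where $G$ has $n$ variables and $0<|F|-1<n\,\gre(G)/c$.
\end{enumerate}
\end{prop}

\begin{proof}
Give $\bbc^n$ positive rational weights $\omega_i$, and let $(\bbp,\Delta)$ be the quotient of $\bbc^n\setminus\{0\}$ with its branch divisor. A weighted homogeneous function $\varphi$ defines a $\bbq$-divisor $D_\varphi\sim_\bbq\deg(\varphi)L$ on $\bbp$, where $L$ is an ample class with $-(K_\bbp+\Delta)\sim_\bbq(\sum\omega_i)L$. For a prime divisor $E$ over $\bbp$, let $A$ be its log discrepancy with respect to $(\bbp,\Delta)$. Write $\ord\varphi=\ord_ED_\varphi$, and put
$$S=\frac1{L^{n-1}}\int_0^\infty\operatorname{vol}(L-tE)\,dt.$$
By the valuative criterion \cite{Fuj19,Li17}, a log Fano pair $(\bbp,\Delta+B)$ with anticanonical class $IL$ is K-semistable if and only if $A-\ord_EB\geq IS$ for all $E$. It is K-stable if the same holds with $I$ replaced by a larger constant.

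Let $\gre=\min\omega_i$, and let $z_i$ be the coordinates. The toric pair
$$\Bigl(\bbp,\ \Delta+\sum_i(1-\gre/\omega_i)D_{z_i}\Bigr)$$
has anticanonical class $n\gre L$. Its polytope is the simplex $\{m:\ m_i\geq-\gre/\omega_i,\ \sum\omega_im_i=0\}$, whose barycenter is the origin. So the pair is K\"ahler-Einstein \cite{BB13} and hence K-semistable \cite{Ber16}. That is,
\begin{equation}\label{toric}
A-\sum_i(1-\gre/\omega_i)\ord z_i\geq n\gre S.
\end{equation}

In case (B), the hypersurface $F=0$ is the $c$-fold cover of $\bbc^n$ branched along $G=0$. So we must consider $B=(1-1/c)D_G$, for which $I=|F|-1$. Since $G=0$ is smooth away from the origin, $A\geq\ord G$. With \eqref{toric} this gives
$$A-\ord_EB\geq A/c\geq n\gre S/c,$$
and $n\gre/c>I$ by hypothesis.

In case (A), put $s=y_1^2$. The hypersurface is a $(\bbz/2)^2$-cover of the space $\bbc^n$ with coordinates $s$ and the variables of $G$. Here $s$ has weight $1$, and $\gre=\gre(G)$. The relevant boundary is $B=\frac12D_s+\frac12D_{s+G}$, and $I=|G|$. The automorphism $s\mapsto-s-G$ interchanges the two divisors, so we may assume that $\alpha_1=\ord s$ is at least $\alpha_2=\ord(s+G)$. The divisors are smooth and transverse away from the origin, so $A-\alpha_1-\alpha_2\geq0$. Add $\gre$ times this inequality to $A-(1-\gre)\alpha_1\geq n\gre S$, which follows from \eqref{toric}. We get
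$$n\gre S\leq(1+\gre)A-\alpha_1-\gre\alpha_2\leq(1+\gre)\Bigl(A-\frac{\alpha_1+\alpha_2}2\Bigr).$$
By hypothesis $n\gre/(1+\gre)>I$, which finishes the proof.
\end{proof}

Both conditions depend only on the weights, so they persist under deformations of $G$. We count parameters as in \cite{BGK05}.

\begin{lem}\label{modlem}
Let $F$ be as in Proposition \ref{KEprop}, with $H(F)\neq0$. Suppose that $m_1,\dots,m_j$ are monomials of degree $1$ that are linearly independent in the Jacobian ring of $G$. Then for small $t\in\bbc^j$ the polynomials $F_t=F+\sum t_im_i$ give Sasaki-Einstein metrics on $L_F$, and each isometry class occurs for only finitely many $t$.
\end{lem}

\begin{proof}
The link is simply connected and is not a sphere, so its metric cone has irreducible holonomy \cite{Gal79}, equal to $SU(n)$ or $Sp(n/2)$. The parallel complex structures are either $\pm J$, or form a $2$-sphere on which isometries act transitively. Hence isometric links have graded coordinate rings that are isomorphic up to complex conjugation. Such an isomorphism lifts to a graded automorphism of the polynomial ring.

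The tangent space at $F_t$ to the orbit of the graded automorphism group is the degree $1$ part of the Jacobian ideal. Its dimension depends only on the weights, so for small $t$ it meets the span of the $m_i$ trivially. Thus each of these algebraic orbits meets the family in a finite set.
\end{proof}

Say that a polynomial $P$ in $n-2$ variables has \emph{type} $(\beta,\eta,\rho)$, where $\eta,\rho\geq0$, if
$$\frac{n-2}\beta<|P|\leq\frac{n-2+\eta}\beta,\qquad\gre(P)\geq\frac1{\beta+\rho}.$$

\begin{lem}\label{testlem}
Let $P$ have type $(\beta,\eta,\rho)$.
\begin{enumerate}
\item[(a)] Let $k\leq\beta$ and $\eta_1=\eta+\beta/k-1$. Then $y_1^2+y_2^2+z^k+P$ satisfies {\rm(A)} if
\begin{equation}\label{testA}
\eta_1+(n-1+\eta_1)(1+\rho)/\beta<1.
\end{equation}
This holds whenever $k\geq2n$ and $2\eta_1+\rho<1$.
\item[(b)] Let $k\neq4$, $\beta\geq\kappa_k$, $\eta\leq5/7$ and $\rho\leq3/7$. Then $T_k+P$ satisfies {\rm(B)} with $c=2$ if
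$$\frac{n-2}{2\beta}<\delta_k\leq\frac{n-2}\beta.$$
\end{enumerate}
\end{lem}

\begin{proof}
(a) For $G=z^k+P$ we have $|G|\leq(n-1+\eta_1)/\beta$ and $1+1/\gre(G)\leq\beta+1+\rho$. Multiplying these gives the first claim. The second follows from $n-1+\eta_1<n\leq\beta/2$.

(b) We have $0<|F|-1=|P|-\delta_k<(n-2+2\eta)/(2\beta)$, and every weight of $F$ is at least $1/(\beta+\rho)$. So it suffices to show that $(n-2+2\eta)(1+\rho/\beta)\leq n$, that is, $(n-2+2\eta)\rho/\beta\leq2-2\eta$. Since $n-2<2\beta\delta_k<\beta$ and $\beta\geq10$, the left side is at most $\frac87\cdot\frac37$. The right side is at least $\frac47$.
\end{proof}

\section{Rational Homology Spheres of Every Order}\label{orders}

We now prove Theorem \ref{thm1}. We first define polynomials $P_K$ in $n-2$ variables, with $N(P_K)$ prime to $K$ and all weights close to $1/K$.

For even $n$ and $K\geq9$, let $P_K=C_{K-1}^{n-2}$. It has $\nu=1$ and type $(K,1/K,1/(K-2))$.

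For odd $n$ and $K\geq10$, let $P_K=E_a+C_b^{n-5}$, with $a$ and $b$ as follows.
\[\begin{array}{|c|c|c|c|c|}\hline
K\bmod3&a&b&\beta&\rho\\\hline\hline
0&K-1&K-1&K&\rho_a\\\hline
1&K+1&K+1&K+2&\rho_a\\\hline
2&K&K+1&K+2&1/a\\\hline
\end{array}\]
By Examples \ref{Cex} and \ref{Eex}, the numbers $N(E_a)$, $b$ and $K$ are pairwise coprime. So $\nu(P_K)=2$ and $N(P_K)$ is prime to $K$. The same examples show that $P_K$ has type $(\beta,\eta,\rho)$ with
$$\eta=\frac{3(\beta-a)}a+\frac{6\beta}D+\frac1\beta.$$
Since $a\geq11$, we have $\eta\leq\frac6{11}+\frac{78}{969}+\frac1{12}<\frac57$ and $\rho\leq\frac{33}{78}<\frac37$.

Write $\beta_K$ for the value of $\beta$. For either parity of $n$ we have $K\leq\beta_K\leq K+2$ and $\beta_{2K}\leq2\beta_K$.

\subsection*{The case $k>2n$}
Take $F=y_1^2+y_2^2+z^k+P_k$. For even $n$, Lemma \ref{testlem}(a) applies, since $2\eta_1+\rho=2/k+1/(k-2)<1$.

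Let $n$ be odd, so that $k\geq11$. In each residue class modulo $3$, both $\eta_1$ and $\rho$ decrease with $k$. For $k=15$, $16$ and $20$, the value of $2\eta_1+\rho$ is less than $0.944$, $0.998$ and $0.980$ respectively. This settles every $k\geq15$ except $17$.

For $k=17$ we have $n\leq7$, $\beta=19$, $\rho=1/17$ and $\eta_1<0.552$. So the left side of \eqref{testA} is less than $0.92$.

For $11\leq k\leq14$ we have $n=5$, and we check (A) directly. Here $a=11$ for $k=11,12$ and $a=14$ for $k=13,14$, and
$$\Bigl(\frac1{11}+\frac{270}{969}\Bigr)\Bigl(1+\frac{969}{78}\Bigr)<4.97,\qquad
\Bigl(\frac1{13}+\frac{468}{2157}\Bigr)\Bigl(1+\frac{2157}{141}\Bigr)<4.80.$$

\subsection*{The case $k\leq2n$, $k\neq4$}
We claim that
\begin{equation}\label{start}
\delta_k\leq(n-2)/\beta_{\kappa_k}.
\end{equation}
For $k=2,3,5,6,8$ we have $\beta_{\kappa_k}\leq12$ and $\delta_k<1/6$. For odd $k\geq7$ we have $n-2\geq(k-3)/2$, and for even $k\geq10$ we have $n-2\geq(k-4)/2$. In these two cases the claim follows from
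$$\frac{k-3}{2(2k+2)}\geq\frac{k-4}{4k}\qquad\text{and}\qquad\frac{k-4}{2(k+2)}\geq\frac{k^2-6k+4}{2k^2}.$$

So there is a largest multiple $K$ of $\kappa_k$ with $\delta_k\leq(n-2)/\beta_K$. By maximality, $\delta_k>(n-2)/\beta_{2K}\geq(n-2)/(2\beta_K)$. Thus $F=T_k+P_K$ satisfies (B), by Lemma \ref{testlem}(b). The orders $N(T_k)$ and $N(P_K)$ are coprime, because every prime factor of $N(T_k)$ divides $K$.

\subsection*{The case $k=4$}
We use (B) with $c=4$. For $n=4$ take $F=z^4+C_3^2+C_7^2$. Then $|F|-1=125/1764<6/49=n\gre/4$.

For even $n\geq6$ take $F=z^4+C_{n+1}^n$. Then
$$0<|F|-1<\frac14-\frac2{n+2}+\frac1{(n+2)^2}<\frac n{4(n+3)}<\frac{n\gre}4.$$

For odd $n$ put $\ell=n-3$ and take $F=z^4+E_5+C_b^\ell$, where $b\in\{22\ell-1,22\ell-3\}$ is prime to $N(E_5)=17$. We have $|z^4+E_5|=1-3/68$ and $21\ell\leq b+1\leq22\ell$. Hence
$$0<\frac1{22}-\frac3{68}<|F|-1<\frac1{21}+\frac1{42^2}-\frac3{68}<\frac1{88}<\frac{\ell+3}{4(22\ell+1)}\leq\frac{n\gre}4.$$

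\subsection*{Conclusion of the proof}
In every case $L_F$ is Sasaki-Einstein by Proposition \ref{KEprop}. Lemma \ref{torlem} gives $H_{n-1}=\bbz/k$ for even $n$ and $H_{n-1}=(\bbz/k)^2$ for odd $n$. For odd $n$, Lemma \ref{homeolem} shows that $L_F$ is homeomorphic to $M_k^{2n-1}$.

To obtain the two parameters, consider the monomial $(xy)^{(a+1)/3}w^{(a-2)/3}$, which has degree $1$. For $a\geq11$ the weights of $E_a$ are distinct and have ratios less than $2$. So the degree $1$ part of the Jacobian ideal is spanned by the three monomials of $E_a$. For $a=5$ there is one more generator, $xy^7+2x^2y^2w$. In both cases our monomial is nonzero in the Jacobian ring, and Lemma \ref{modlem} applies.

The order $1$ is realized by the round sphere. It remains to see that the order is a square when $n$ is odd. The linking form is then skew, so $H_{n-1}$ has the form $\Gamma\oplus\Gamma$ or $\Gamma\oplus\Gamma\oplus\bbz/2$ \cite{Wal62b}. In the second case the semicharacteristics over $\bbq$ and over $\bbz/2$ would differ. Their difference is the Stiefel-Whitney number $w_2w_{2n-3}$ \cite{LMP69}, which vanishes on a $3$-connected manifold. This proves Theorem \ref{thm1}. \qed

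\medskip

For instance, the link of $y_1^2+y_2^2+z^{30}+x^{29}y+y^{29}w+w^{26}x$ is a Sasaki-Einstein manifold homeomorphic to $M_{30}^9$, although $M_{30}^5$ has no such metric.

\section{Examples of Higher Rank}

For Theorem \ref{thm2} we need a block with $\nu=r$ whose Seifert form can be adjusted. We begin with a standard sieve estimate.

\begin{lem}\label{sieve}
Fix $\tau>0$, and let $K$ be sufficiently large. Let $Q\leq K^5$ be a positive multiple of $2K$, and let $A,B$ be integers with $\gcd(A,Q)=1$. Then every interval of length $\tau K$ contains an integer $t$ such that $At+B$ is prime to $Q$ and lies in a prescribed class of $\bbz_p^\times/(\bbz_p^\times)^2$ for each prime $p\mid2K$.
\end{lem}

\begin{proof}
Let $\omega$ be the number of primes dividing $Q$, so that $2^\omega=K^{o(1)}$. Detect the square classes by the real characters modulo $8K$, of which there are at most $2^{\omega+1}$. Detect coprimality to $Q$ by M\"obius inversion. The principal character contributes $\tau K\phi(Q)/Q+O(2^\omega)=K^{1-o(1)}$. Each other character contributes $O(2^\omega\sqrt K\log K)$, by the P\'olya-Vinogradov inequality. So the count is positive.
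\end{proof}

\begin{prop}\label{blockprop}
Fix $r\geq1$, and let $j=2$, or let $j=3$ and $r$ be even. For all large $K$ there is a polynomial $g$ in $j$ variables such that
\begin{enumerate}
\item $\nu(g)=r$, and $N(g)$ is prime to $K(K-1)$;
\item all weights lie in $\bigl(\frac1K,\frac{21}{20K}\bigr]$;
\item at least $(r-2)/2$ monomials of degree $1$ are linearly independent in the Jacobian ring.
\end{enumerate}
For $j=2$, the determinant of $\theta_g$ on $\ker(1-h_g)$ can be put in any prescribed class of $\bbz_p^\times/(\bbz_p^\times)^2$, simultaneously for all $p\mid K$.
\end{prop}

\begin{proof}
Put $J=[0.98K,0.99K]$ and $J'=[0.97K,0.98K]$. For large $K$, the interval $J$ contains primes in any fixed reduced residue class. None of them divides $K(K-1)$.

Let $j=2$. If $g=0$ has $r+1$ branches, then $\ker(1-h_g)$ is generated by the $r+1$ components of the link, with the single relation that their sum is zero. On two distinct components $\theta_g$ is, up to a fixed sign, the intersection multiplicity of the branches. Let $x,y$ have coprime integer weights $t,s$, and let the branches have degrees $d_i$ with sum $d$. These multiplicities are then $d_id_{i'}/st$. By the matrix-tree theorem the determinant is
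$$\pm\,d^{\,r-1}(st)^{-r}\prod_id_i.$$

For odd $r$ take $g=x(x^{rs}+y^{rt})$, with $rs+1\in J$ prime and $rt\in J'$. Then $d=t(rs+1)$, and the determinant is $\pm t^r(rs+1)^{r-1}$. Use Lemma \ref{sieve} to choose $t$ prime to $2sK(K-1)$ and in the required square classes.

For even $r$ put $e=r-1$ and take $g=xy(x^{es}+y^{et})$, with $es+1\in J$ prime and $et\in J'$. Then $d=(es+1)t+s$, and the determinant is $\pm d^{\,e}$. Use Lemma \ref{sieve} to choose $t$ so that $d$ is prime to $2sK(K-1)$ and in the required square classes. This also makes $t$ prime to $s$.

In both cases $N(g)$ divides $d$, and there are at least $r$ monomials of degree $1$.

Now let $j=3$ and put $m=r+1$, which is odd. Take $g=x^a+xy^b+yw^{mt}$, where $a,b\in J$ are primes with $a\equiv-1$ and $b\equiv2\pmod m$. Then $b\nmid a-1$ and $m\mid ab-a+1$. Choose $t$ with $mt\in J'$ and $t$ prime to $2(ab-a+1)K(K-1)$. The weights have denominators $a$, $ab$ and $abt$, so \eqref{chain} gives $\nu(g)=m-1=r$. The curve $g=0$ thus has genus $r/2$, and its Newton triangle has at least $r/2$ interior lattice points. So there are at least $3+r/2$ monomials of degree $1$.

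In all three cases the reciprocals of the weights are distinct and lie in the interval $[0.97K,0.99K+2]$. This gives (2). It also shows that the degree $1$ part of the Jacobian ideal is spanned by the $j$ elements $x_i\partial_ig$, which gives (3).
\end{proof}

We can now prove Theorem \ref{thm2}. Let $j=2$ for even $n$ and $j=3$ for odd $n$. For large $K$ and $g$ as in Proposition \ref{blockprop}, the polynomial
$$P=g+C_{K-1}^{\,n-2-j}$$
has $\nu(P)=r$ and type $(K,1/5,1/(K-2))$, and $N(P)$ is prime to $K$.

If $k>2n$, then $k\geq c(r)$ is large. Take $K=k$ and $T=y_1^2+y_2^2+z^k$. Lemma \ref{testlem}(a) applies to $F=T+P$.

If $k\leq2n$, then $n\geq c(r)/2$ is large. For $k\neq4$ take $T=T_k$, and let $K$ be the largest multiple of $\kappa_k$ with $\delta_k\leq(n-2)/K$. It exists by \eqref{start}. Then $\delta_k>(n-2)/(2K)$, so $K>n-2$ is large, and Lemma \ref{testlem}(b) applies to $F=T+P$.

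For $k=4$ take $T=z^4$ and, instead, $P=g+C_{K-1}^{\,n-j}$, where $K$ is even and $6n/5\leq K<6n/5+2$. As $n\to\infty$ we have $|F|-1\to1/12$ and $n\gre/4\to5/24$, so (B) holds.

Part (1) now follows from Lemmas \ref{torlem}, \ref{homeolem} and \ref{modlem}. For odd $n$, part (2) follows from part (1) and Lemma \ref{homeolem}(2).

Let $n$ be even. The choices of $K$, $T$ and the chain were made independently of $g$, and every prime $p\mid k$ divides $K$. The form $\theta_P|_V$ of Lemma \ref{torlem} is the restriction of $\theta_g$ to its invariants, multiplied by a $p$-adic unit that comes from the chain. By Proposition \ref{blockprop}, we can therefore give $\det\theta_P|_V$ any unit square class, simultaneously for all $p\mid k$. By Lemma \ref{torlem}, the $p$-part of the discriminant form of $F$ is that of $\pm\lambda_T\otimes\theta_P|_V$.

For odd $p$, a nondegenerate quadratic form on $(\bbz/p^i)^r$ is determined by the square class of its determinant. For any $p$, two nondegenerate quadratic forms on $\bbz/p^i$ differ by a unit factor. So if $k$ is odd or $r=1$, our links realize every nondegenerate quadratic form on $(\bbz/k)^r$. Lemma \ref{homeolem}(1) completes the proof of Theorem \ref{thm2}. \qed

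\end{document}
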